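\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sg}{\sigma_{\rm s}}

\begin{document}

\title{\large\bf Multipoint Pad\'e Approximants to Functions with Branch Points
for Arbitrary Interpolation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a multivalued function whose singularities form a set of capacity zero.
We study its diagonal multipoint Pad\'e approximants when the nodes have a limit
distribution $\sigma$ in arbitrary position with respect to the branch points. The
S-contour required by the existing theory need not exist. We show that for every
$\sigma$ there is a potential on the Riemann surface of $F$ that takes its place. It
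determines the branches to which the approximants converge, the exact $n$-th root
rate, and the distribution of the poles. The error asymptotics hold for every
$\sigma$ if $F$ is two-valued. In general they hold under a uniqueness condition and
a condition on the part of $\sigma$ that is singular and diffuse, and the latter
cannot be dropped. For every $\sigma$ with connected support we obtain a necessary
and sufficient condition for convergence near the nodes. Convergence always takes
place if the nodes lie in a disk free of singularities.
\smallskip

\noindent{\em AMS Classification (MSC2020):} primary 41A21, 41A20; secondary 30E10,
31A05, 31A15.
\end{abstract}

\section{Introduction}

The subject of this paper is the convergence of diagonal multipoint Pad\'e
approximants to functions that continue meromorphically along all paths avoiding a
closed set of logarithmic capacity zero. Every algebraic function is of this kind. So
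is
\begin{equation}\label{cauchy}
F(z)=\int_{-1}^1\frac{d\lambda(t)}{z-t}+R(z),
\end{equation}
where $R$ is rational and $\lambda$ is a Jacobi weight multiplied by an entire
function.

The approximant of order $n$ is the rational function of type $(n,n)$ that matches
$F$ at $2n+1$ given nodes. We suppose that the nodes have a limit distribution
$\sigma$. No symmetry is required of $\sigma$, and its support may wind between the
branch points in any way.

We first review what is known. For positive $\lambda$, $R=0$ and conjugate-symmetric
nodes, convergence to \eqref{cauchy} was established by A.~A.~Gonchar and
G.~L\'opez Lagomasino \cite{GL}. L.~Baratchart and M.~Yattselev \cite{BY1} treated
complex measures with an argument of bounded variation, any $R$, and nearly
conjugate-symmetric nodes. They showed that the poles are distributed as the balayage
of $\sigma$ onto $\supp\lambda$, and that the error decays in capacity at the rate
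given by the Green potential of $\sigma$. In these results it is symmetry that holds
the poles on the real line. Without it they move away, and the set that attracts them
becomes the main unknown.

No such set arises for single-valued functions with polar singular set, where
convergence in capacity holds regardless of the nodes \cite{Wal}. For functions with
branch points and interpolation at one point, the problem was solved by H.~Stahl
\cite{St86,St97}; see also the recent paper of A.~V.~Komlov \cite{Kom} on the
existence step. The poles fill a system of cuts of minimal capacity, on the two sides
of which the Green function has equal normal derivatives. A.~A.~Gonchar and
E.~A.~Rakhmanov \cite{GR} proved the multipoint analogue \emph{assuming} that a
contour with this symmetry, now called an S-contour, exists in the field of the
nodes. V.~I.~Buslaev \cite{Bu13} extended their theorem to piecewise analytic
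functions.

Existence has been obtained in special configurations. Baratchart, Stahl and
Yattselev \cite{BSY} proved it when a circle separates the nodes from finitely many
branch points. Buslaev \cite{Bu15} found an analogue of Stahl's theorem for
interpolation at finitely many points. In \cite{BY2,Ya} the nodes are adapted to a
given contour. The general existence problem is discussed by Rakhmanov \cite{Ra}. It
has no solution as it stands: Buslaev and S.~P.~Suetin \cite{BS} gave a function with
four branch points for which the extremal problem attached to the equilibrium measure
of a segment has no minimizer. To our knowledge, the behavior of the approximants in
such a situation has not been described.

Here we replace the contour by a non-negative function on the Riemann surface of $F$,
which we call an S-potential. It exists for every $\sigma$ and every polar singular
set. We obtain it from the approximants themselves and solve no extremal problem. The
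S-potential allows the contour to cross the nodes. The approximants then converge to
another branch beyond the contour, and each node left on the wrong side absorbs one
pole. We also prove the converse of the Gonchar--Rakhmanov theorem: if one subsequence
for one scheme converges near a connected set of nodes, then an S-contour exists, in a
weak sense made precise below, and all schemes with the same distribution converge.
Finally, we show that there is one situation in which $\sigma$ alone does not decide
the outcome.

The method rests on three older ideas. Studying the remainder on all sheets at once
goes back to J.~Nuttall \cite{Nu}. The count of zeros relies on the theorem of
A.~Eremenko and M.~Sodin \cite{ES} that underlies their proof of Nevanlinna's second
main theorem. Our comparison lemma is an analogue of the subharmonicity of the
distance between harmonic maps into a tree \cite{GS}; inequalities like those that
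define S-potentials also describe segregated densities \cite{CTV}.

\section{Pad\'e Approximation}

Let $A\subset\overline\C$ be closed and polar, and put $X=\overline\C\setminus A$. Let
$F$ be holomorphic in an open set $\Omega$, which need not be connected. We assume that
each germ of $F$ at a point of $\Omega\setminus A$ continues meromorphically along
every path in $X$. The germs so obtained form a covering $\pi:\RS\to X$, possibly
disconnected or infinitely sheeted, on which the continuation is a meromorphic
function $f$.

An \emph{interpolation scheme} assigns to each $n$ a set of $2n+1$ nodes in $\Omega$,
repetitions allowed. The approximant is $\Pi_n=p_n/q_n$, where $p_n,q_n$ are
polynomials of degree at most $n$, not both zero, such that $q_nF-p_n$ vanishes at the
nodes with the corresponding multiplicities. At infinity this is required of
$z^{-n}(q_nF-p_n)$. The rational function $\Pi_n$ exists and is unique. The scheme has
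\emph{asymptotic distribution} $\sigma$ if the normalized counting measures of the
nodes converge weak$^*$ to the probability measure $\sigma$. We always assume that
$K:=\supp\sigma$ is contained in $\Omega\setminus A$, and from now on write $\Omega$
for $\Omega\setminus A$. We also assume that
\begin{equation}\label{half}
\sigma\{z\in\Omega:\ F=\varphi\text{ near }z\}<\tfrac12
\quad\text{for every $\varphi$ meromorphic in }X.
\end{equation}
This is automatic if all germs of $F$ have multivalued continuations. It implies that
$\RS$ has at least two sheets, and is connected if it has exactly two.

We use only disks $U\subset X$ that lie in $\Omega$ or miss $K$. Over such a disk $f$
splits into countably many distinct branches $f_j$. For a function $u$ on $\RS$, we
write $u_j$ for its restriction to the sheet of $f_j$, viewed as a function on $U$. If
$U\subset\Omega$, the index $0$ is reserved for $F$ itself. All other branches are
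called \emph{foreign}. Functions and measures on the sphere are lifted to $\RS$
without change of notation. The Riesz charge of a $\delta$-subharmonic function $k$ is
denoted by $\Delta k$, with $\Delta\log|z|=\delta_0$. The Appendix collects the
potential theory that we need.

\medskip\noindent
{\it An \emph{S-potential} for $(F,\sigma)$ is a $\delta$-subharmonic function
$g\ge0$ on $\RS$ such that
\begin{itemize}
\item[\rm(S1)] $\min(g_i,g_j)=0$ for $i\ne j$;
\item[\rm(S2)] $G:=\sum_jg_j$ extends to a $\delta$-subharmonic function on
$\overline\C$, and $\nu:=\sigma+\Delta G$ is a positive measure;
\item[\rm(S3)] $\Delta g_j\le\nu/2$ for every $j$, and $\Delta g_0\le\nu/2-\sigma$ in
$\Omega$.
\end{itemize}}

To see the classical case in this definition, suppose that $F$ extends from $K$ to the
complement $D$ of a system of arcs, and jumps across each of them. Let $g$ be the
Green potential $U_D^\sigma$ on the sheet of this extension and zero elsewhere. Then
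$\nu$ is the balayage $\widehat\sigma$ of $\sigma$ onto $\partial D$. Condition (S3)
says that neither side of an arc receives more than half of $\widehat\sigma$. This is
the equality of the two normal derivatives, that is, the S-property.

We address the following questions.
\begin{itemize}
\item[(a)] {\it Does an S-potential exist, and is it unique?}
\item[(b)] {\it Does it govern the error and the poles of $\Pi_n$?}
\item[(c)] {\it When does $\Pi_n$ converge to $F$ near all the nodes?}
\end{itemize}

\begin{thm}\label{exist}
For every $\sigma$ there is an S-potential. If $g$ and $g^*$ are two of them, then
$\sum_j|g_j-g_j^*|$ is constant. The S-potential is unique in each of the following
cases:
\begin{itemize}
\item[\rm(i)] $\RS$ has two sheets;
\item[\rm(ii)] the potential of $\sigma$ is finite and continuous except at finitely
many isolated points of $K$, and $K$ is not the union of two disjoint closed sets of
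equal measure;
\item[\rm(iii)] some S-potential has $g_0>0$ on a connected neighborhood of $K$.
\end{itemize}
\end{thm}

For question (b), split $\sigma$ into a part carried by a polar set, a part absolutely
continuous with respect to area, and a remainder $\sg$. Thus $\sg$ is singular with
respect to area and vanishes on polar sets; arclength is an example. Given an
S-potential, call a point of $\Omega$ \emph{ordinary} if there is a foreign branch
$f_1$ such that $g_0+g_1>0$ almost everywhere near that point. This includes the
points near which a single $g_j$ is positive, and the points of an arc separating
$\{g_0>0\}$ from $\{g_1>0\}$. Consider the condition
\begin{itemize}
\item[(O)] {\it every point of $\supp\sg$ is ordinary.}
\end{itemize}
It holds trivially if $\sg=0$. Let $\chi(a,b)=|a-b|\,(1+|a|^2)^{-1/2}(1+|b|^2)^{-1/2}$
be the chordal distance.

\begin{thm}\label{main}
Suppose that the S-potential $g$ is unique, and that {\rm(O)} holds or $\RS$ has two
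sheets. Then, for every scheme with asymptotic distribution $\sigma$,
\begin{equation}\label{rate}
\chi(f,\Pi_n)^{1/2n}\to e^{-g}
\end{equation}
in measure on compact subsets of $\RS$, and in capacity on those that lie over the
complement of $K\cup\supp\nu$. Moreover, $\Pi_n\to f$ in capacity in the open set
$\{g>0\}\setminus\pi^{-1}(\supp\nu)$. If {\rm(O)} holds, or if $G>0$ almost
everywhere, then the counting measures of the zeros of $q_n$, normalized by $1/n$,
converge weak$^*$ to $\nu$.
\end{thm}

For a two-valued function, \eqref{rate} therefore holds without any condition on
$\sigma$. For an arbitrary $F$ it holds, for instance, whenever $K$ is connected and
$\sigma$ has a bounded density with respect to area. By Lemma~\ref{bal} below,
$\nu=0$ on every open set where $g_0>0$, and $\nu=2\sigma$ on every open set where a
foreign $g_j$ is positive. The second identity says that each node there takes one
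zero of $q_n$.

The answer to question (c) involves no regularity of $\sigma$.

\begin{thm}\label{crit}
Suppose that $K$ is connected or that the S-potential is unique. The following are
equivalent:
\begin{itemize}
\item[\rm(i)] for some scheme with asymptotic distribution $\sigma$, a subsequence of
$\{\Pi_n\}$ converges to $F$ in measure in a neighborhood of $K$;
\item[\rm(ii)] there is an S-potential with $g_0>0$ in a neighborhood of $K$;
\item[\rm(iii)] for every scheme with asymptotic distribution $\sigma$, the whole
sequence $\{\Pi_n\}$ converges to $F$ in capacity in a neighborhood of $K$.
\end{itemize}
In this case $D=\{z\in X:G(z)>0\}$ is open, $F$ extends meromorphically from a
neighborhood of $K$ to $D$, and $G=U^\sigma_D$. The zeros of $q_n$ are distributed as
$\widehat\sigma$, and
\[
|F-\Pi_n|^{1/2n}\to\exp\{-U_D^\sigma\}\quad\text{in capacity in }D\setminus K.
\]
\end{thm}

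The next result verifies (ii) in a general geometric situation. For finitely many
branch points, convergence in this situation is due to \cite{BSY}.

\begin{thm}\label{disk}
Let $B\subset\Omega$ be an open disk on the sphere. If $K\subset B$, then the
S-potential is unique and $g_0\ge U_B^\sigma$ in $B$. Consequently, if the
continuation of $F|_B$ is multivalued, then $\Pi_n\to F$ in capacity in $B$ for every
scheme contained in a compact subset of $B$.
\end{thm}

Our last theorem explains the role of condition (O).

\begin{thm}\label{sharp}
Whenever the S-potential is unique, there is a scheme with asymptotic distribution
$\sigma$ for which \eqref{rate} holds in measure. On the other hand, there are an
algebraic function of degree three, a measure $\sigma$ with a unique S-potential, and
a scheme with asymptotic distribution $\sigma$ for which \eqref{rate} fails.
\end{thm}

Thus, when (O) fails, the answer can depend on the position of the individual nodes.
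We do not describe this dependence. Nor do we decide which S-potential, if any, is
selected when there are several.

\section{Proofs}

Let $\omega=\Delta\frac14\log(1+|z|^2)$ be spherical area, normalized to total mass
$1/2$. We call $u$ \emph{$\omega$-subharmonic} if $\Delta u+\omega\ge0$, and take its
upper semicontinuous representative. A \emph{configuration} for $\sigma$ is an
$\omega$-subharmonic function $u$ on $\RS$ for which there is an $\omega$-subharmonic
function $v$ on $\overline\C$ with
\begin{equation}\label{conf}
\max(u_i,u_j)=v\quad(i\neq j),\qquad \Delta u_0+\omega\ge\sigma\quad\text{in }\Omega.
\end{equation}
To a configuration we attach
\[
g=v-u,\qquad G=\sum_jg_j,\qquad \nu=2(\Delta v+\omega),\qquad
W=2v-G=\min_{i\ne j}(u_i+u_j).
\]
Then $\nu$ is a probability measure, and (S1) and (S3) hold with this $\nu$. We call
the configuration \emph{balanced} if $W$ extends to $\overline\C$ with
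$\Delta W+2\omega=\sigma$. This means $\nu=\sigma+\Delta G$, so that $g$ is an
S-potential. Conversely, given an S-potential, solve $\Delta v+\omega=\nu/2$ and put
$u=v-g$. Hence S-potentials correspond exactly to balanced configurations taken modulo
additive constants.

To the approximants we attach
\[
v_n=\frac1{4n}\log\frac{|p_n|^2+|q_n|^2}{(1+|z|^2)^n},\qquad
u_n=v_n+\frac1{2n}\log\chi(f,\Pi_n),
\]
scaling $(p_n,q_n)$ so that $\max v_n=0$. Four lemmas precede the proofs of the
theorems.

\begin{lem}\label{comp}
Every subsequence of $\{(u_n,v_n)\}$ has a further subsequence that converges in
$L^1_{\rm loc}$ to a configuration for $\sigma$. The same is true of any sequence of
configurations, normalized by $\max v=0$, for measures that converge to $\sigma$.
\end{lem}

\begin{proof}
Write locally $f_j=a_j/b_j$ with holomorphic $a_j,b_j$ having no common zeros. Then
\[
u_{n,j}=\frac1{2n}\log|q_na_j-p_nb_j|-\frac14\log(1+|z|^2)
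-\frac1{4n}\log(|a_j|^2+|b_j|^2).
\]
The last term tends to zero with all its derivatives. Apart from it, $u_n$ is
$\omega$-subharmonic, and $\Delta u_{n,0}+\omega$ is at least the counting measure of
the nodes divided by $2n$. The triangle inequality for $\chi$ gives
\begin{equation}\label{tri}
v_n+\frac1{2n}\log\frac{\chi(f_i,f_j)}2\le\max(u_{n,i},u_{n,j})\le v_n\le 0
\qquad(i\ne j).
\end{equation}
By (A5) we may assume that $v_n\to v$, and that on each component of $\RS$ the
functions $u_n$ either converge in $L^1_{\rm loc}$ or tend to $-\infty$.

Suppose that they tend to $-\infty$ on some component. By \eqref{tri} this component
has one sheet, and $u_n\to v$ on all other sheets. Then $\Delta v+\omega\ge\sigma$ on
the part of $\Omega$ that belongs to the other components. By \eqref{half} this part
has $\sigma$-measure greater than $1/2$, which exceeds the mass of $\Delta v+\omega$.
So the first alternative always occurs, and \eqref{conf} follows in the limit. The
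proof for a sequence of configurations is the same.
\end{proof}

\begin{lem}\label{phase}
Let $k_j\ge0$ be countably many $\delta$-subharmonic functions in a disk, with
$\min(k_i,k_j)=0$ for $i\ne j$. Let $\kappa_j$ be the densities of $\Delta k_j$ with
respect to a common positive measure $\rho$. At $\rho$-almost every point, either at
most one $\kappa_j$ is non-zero, or exactly two are non-zero and both are positive.
The restriction of $\rho$ to the set of points of the second kind is singular with
respect to area and vanishes on polar sets.

If moreover $\Delta k_j\le\mu$ for all $j$ and one positive measure $\mu$, then
$\sum k_j$ is $\delta$-subharmonic, with charge $\sum\Delta k_j$.
\end{lem}

\begin{proof}
Split $\rho$ into a part carried by a polar set and a part that vanishes on polar sets.
For the first part all $\kappa_j$ are non-positive by (A2). Applying (A1) to
$0=\max(-k_i,-k_j)$ gives $\max(\kappa_i,\kappa_j)\ge0$. So at most one density is
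non-zero.

Consider the second part. On the finely open set $\{k_j>0\}$ the other functions
vanish, and by (A2) so do their densities. Hence at a point where two densities are
non-zero, all the $k_j$ vanish. By (A2) all densities are non-negative there, and by
(A3) these points carry no absolutely continuous part of $\rho$.

Suppose that $\kappa_1,\kappa_2,\kappa_3$ are positive on a set of positive measure.
There are constants $c_i>0$ such that $1\le c_i\kappa_i\le5/4$, $i=1,2,3$, on a subset
$Y$ of positive measure. In a smaller disk that meets $Y$ in positive measure, take a
subharmonic $w$ with $\Delta w=\max_{i\le3}(c_i\kappa_i)^+\rho$. The functions
$w_i=w-c_ik_i$ are subharmonic, and $\max(w_i,w_j)=w$ for $i\neq j$. By (A4), the
function $2w-\sum_{i\le3} c_ik_i$ is subharmonic. But its density on $Y$ is at most
$5/2-3<0$, a contradiction.

For the last assertion, the positive parts of the $\Delta k_j$ now add up to at most
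$2\mu$. If $\Delta w=2\mu$ locally, then $w-\sum_{j\le N}k_j$ is a decreasing sequence
of subharmonic functions. Its limit is finite almost everywhere, because at each point
at most one $k_j$ is non-zero. So it converges in $L^1_{\rm loc}$ and its charges are
locally bounded. Therefore the negative parts of the $\Delta k_j$ are locally summable
too.
\end{proof}

For two configurations $u,u^*$ for $\sigma$, put
\[
k_j=\min(g_j,g_j^*),\qquad T=v+v^*-\sum_jk_j .
\]
This is a single-valued function on $X$. It equals $W$ when $u^*=u$, and in general
\begin{equation}\label{dist}
2T-W-W^*=\sum_j|g_j-g_j^*|\ge0 .
\end{equation}
By checking on which sheets $g$ and $g^*$ are positive, one finds
\begin{equation}\label{pair}
v+v^*-k_i-k_j=\max(u_i+u_j^*,\;u_j+u_i^*)\qquad(i\ne j).
\end{equation}

\begin{lem}\label{compar}
The function $T$ extends to $\overline\C$, and $\tau:=\Delta T+2\omega$ is a
probability measure with $\tau\ge\sigma-\sg$. Over any disk where at most one foreign
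$k_j$ is not identically zero, $\tau\ge\sigma$. If $u$ and $u^*$ are both balanced,
then $\tau=\sigma$.
\end{lem}

\begin{proof}
Work over a disk, and let $\rho$ dominate all the measures involved. Denote by
$\kappa_j$, $\eta_j$, $\eta_j^*$, $\theta$ and $s$ the densities of $\Delta k_j$,
$\Delta g_j$, $\Delta g_j^*$, $(\nu+\nu^*)/2$ and $\sigma$. Since
$v+v^*-k_j=\max(u_j+v^*,v+u_j^*)$, we have $\kappa_j\le\theta$ by (A1). So
Lemma~\ref{phase} applies, and $\tau$ has density $\theta-\sum\kappa_j$. By
\eqref{pair}, \eqref{conf} and (A1),
\[
\theta-\kappa_i-\kappa_j\ge0\quad(i\ne j),\qquad
\theta-\kappa_0-\kappa_j\ge s\quad(j\ne0).
\]
At almost every point at most two $\kappa_j$ are non-zero. Hence $\tau\ge0$ on $X$.
Moreover, the density of $\tau$ is at least $s$, except on the set $Z$ where two
foreign densities are positive. By Lemma~\ref{phase}, $\sigma|_Z\le\sg$. This proves
the two lower bounds. As $T$ is bounded above, it extends across $A$ by (A5), and
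then $\tau$ is positive and has the mass of $2\omega$.

Now let both configurations be balanced, and consider a point of $Z$ where
$\kappa_i,\kappa_j>0$. The non-negative functions $g_i-k_i$ and $k_j$ have minimum
zero. Lemma~\ref{phase}, applied to this pair, gives $\eta_i\ge\kappa_i$. Likewise
$\eta_j\ge\kappa_j$, and the same holds for $\eta^*_i,\eta^*_j$. So $\eta_i,\eta_j$
are the only non-zero densities of the $g_l$ at this point, and $\eta_i+\eta_j$ is the
density of $\Delta G=\nu-\sigma$. The same is true for $u^*$. Therefore
\[
\kappa_i+\kappa_j\le\tfrac12(\eta_i+\eta_j+\eta_i^*+\eta_j^*)=\theta-s .
\]
Thus $\tau\ge\sigma$ everywhere, and both measures have mass one.
\end{proof}

Taking $u^*=u$, we obtain the basic consequence:
\begin{equation}\label{auto}
\text{\it if $\sg=0$ or $\RS$ has two sheets, every configuration is balanced.}
\end{equation}

\begin{lem}\label{bal}
Let $u$ be balanced.
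\begin{itemize}
\item[\rm(a)] Each foreign $g_j$ is subharmonic, and $g_0$ is subharmonic off $K$. The
measure $\nu$ has no atoms on $K$, and $G\not\equiv0$.
\item[\rm(b)] In an open set where all foreign $g_j$ vanish, $\nu=0$ and
$\Delta G=-\sigma$. In an open set where a foreign $g_j$ is positive, $\nu=2\sigma$
and $\Delta G=\sigma$. {\rm(}In the first assertion the set is assumed to lie in
$\Omega$.{\rm)}
\item[\rm(c)] The function $b=G-2g_0=2u_0-W$ satisfies $\Delta b\ge\sigma$ in
$\Omega$, and $g_0=\max(-b,0)$.
\item[\rm(d)] In an open subset of $X$ where $W$ is finite and continuous, all the
$g_j$ and $G$ are continuous.
\end{itemize}
Moreover, a limit as in Lemma~{\rm\ref{comp}} of balanced configurations is balanced.
\end{lem}

\begin{proof}
(a) If the density $\eta_j$ of $\Delta g_j$ is negative at a point, the other
densities vanish there by Lemma~\ref{phase}. So $\eta_j$ is the density of
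$\nu-\sigma$. Off $K$ this is non-negative. If $j$ is foreign, then $\eta_0=0$ and (S3)
gives $\nu\ge2\sigma$ at the point, so it is again non-negative. At a single point of
$K$, (A2) and (S3) give $\nu-\sigma=\Delta G\le\Delta g_0\le\nu/2-\sigma$, so $\nu$
has no atom there. If $G\equiv0$, then $\nu=\sigma$, which contradicts (S3).

(b) In the first case $W=u_0+v$. Since $\Delta u_0+\omega\ge\sigma$, this forces
$\nu=0$. In the second case $W=u_j+v$, and $v=u_0$ in $\Omega$. So $\nu/2$ is at least
$\sigma$ and at most $\sigma$.

(c) This is immediate from \eqref{conf} and (S1).

(d) We have $W=u_j+\inf_{i\ne j}u_i$. This holds at every point: for a finite family
of sheets take means over shrinking disks, and then pass to the monotone limit. Two
upper semicontinuous functions with a finite continuous sum are continuous. Hence so
are $u_j$, $v$, $g_j$ and $G=2v-W$.

Finally, let $u^m\to u$, where $u^m$ is balanced for $\sigma^m\to\sigma$. Over a disk
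in $\Omega$ fix a finite set $J$ of indices containing $0$. By (a), the function
\[
2v^m-\sum_{j\in J}g^m_j=W^m+\sum_{j\notin J}g^m_j
\]
has charge at least $\sigma^m-2\omega$. Let $m\to\infty$, and then let $J$ increase.
We get $\Delta W+2\omega\ge\sigma$ in $\Omega$. By Lemma~\ref{compar} the left side is
a probability measure, so it equals $\sigma$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{exist}:}
If $\sigma$ has finite support, take any scheme with this distribution. By
Lemma~\ref{comp} and \eqref{auto}, it produces a balanced configuration. A general
$\sigma$ is a limit of finitely supported measures on $K$, which eventually satisfy
\eqref{half}. Lemmas~\ref{comp} and~\ref{bal} then give existence.

Let $g,g^*$ be two S-potentials. By Lemma~\ref{compar}, the functions $T,W,W^*$ have
the same charge. So \eqref{dist} shows that $c=\sum|g_j-g^*_j|$ is constant. Suppose
that $c>0$.

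In case (i), let $x'$ denote the other point in the fiber of $x\in\RS$, and put
$\psi(x)=g(x)-g(x')$. Define $\psi^*$ in the same way. The two inequalities in (S3)
add up to the equality in (S2), so both are equalities. Hence $\psi-\psi^*$ is
harmonic on $\RS$. Its modulus is $c$, and $\RS$ is connected, so it is constant. But
it changes sign under $x\mapsto x'$, a contradiction.

For the other two cases consider $\phi=(G^2-G^{*2})/(2c)$. At a point where $g_j^*>0$
there are two possibilities:
\begin{equation}\label{alt}
\begin{aligned}
&g_j=g_j^*+c,&&\text{and then }\phi=c/2+G^*;\\
&g_j<g_j^*,&&\text{and then }G=|G^*-c|\text{ and }\phi=c/2-G^*.
\end{aligned}
\end{equation}
Where $G^*=0$ we have $G=c>0$, and we may exchange the roles of $g$ and $g^*$. In all
cases $|\phi-c/2|=G^*$. Near a point where the $g_j$ and $g^*_j$ are continuous, the
same possibility persists. So $\phi$ differs from $\pm G^*$ or $\pm G$ by a constant,
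and Lemma~\ref{bal}(b) gives
\begin{equation}\label{sign}
\Delta\phi=\pm\sigma,\quad\text{with one sign in a neighborhood of the point.}
\end{equation}
By Lemma~\ref{bal}(d) this applies at every point of $X\setminus K$. Near $A$ the
function $G^*=2v^*-W^*$ is bounded. Thus $\phi$ is harmonic in
$\overline\C\setminus K$.

In case (ii), \eqref{sign} also applies at all points of $K$ other than the
exceptional ones. Let $a$ be one of these, and take a coordinate in which it is
finite. Near $a$ we have $|\phi|\le\sigma(\{a\})\log(1/|z-a|)+O(1)$. So $\phi$ is a
multiple of $\log|z-a|$ plus a harmonic function. The charge of $G^*=|\phi-c/2|$ at
$a$ is $-\sigma(\{a\})$ by Lemma~\ref{bal}(a), so \eqref{sign} holds at $a$ too. The
total charge of $\phi$ is zero. Hence the two signs split $K$ into disjoint closed
sets of equal measure, contrary to the hypothesis.

In case (iii), let $g_0^*>0$ on a connected neighborhood $U$ of $K$. Add a constant to
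$u$ so that $T=W^*$. In $U$ this reads
\[
\max(u_0+v^*,\,v+u_0^*)=u_0^*+v^*,
\]
that is, $\min(u_0^*-u_0,\,v^*-v)=0$. By Lemma~\ref{bal}(b), $\Delta v^*+\omega=0$ and
$\Delta u_0^*+\omega=\sigma$ in $U$. So both differences are non-negative and
superharmonic, and one of them vanishes identically. Therefore $g_0-g_0^*$ does not
change sign in $U$, and one line of \eqref{alt} holds throughout $U$. Then
$\Delta\phi=\pm\sigma$ on the whole sphere with a single sign, which is impossible.
\qed

\medskip\noindent{\it Proof of Theorem~\ref{main}:}
Let $u^*$ be a balanced configuration, and let $u$ be any configuration for $\sigma$.
We claim that $u-u^*$ is constant. For two sheets this follows from \eqref{auto} and
uniqueness, so assume (O).

Near a point of $\supp\sg$ only $g_0^*$ and one foreign $g_1^*$ are non-zero, and the
same is then true of the $k_j$. By Lemma~\ref{compar}, $\Delta T+2\omega\ge\sigma$
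everywhere, and so equality holds. Add a constant to $u$ so that $T=W^*$. By
\eqref{dist} and by Lemma~\ref{compar} applied to the pair $(u,u)$, the function
$d=W^*-W$ satisfies
\[
d\ge0,\qquad\Delta d\le\sg .
\]

Let $U$ be a disk about a point of $\supp\sg$ in which $g_0^*+g_1^*>0$ almost
everywhere. There $W^*=u_0^*+u_1^*$, and consequently $\Delta u_0^*+\omega=\sigma$ and
$\Delta u_1^*+\omega=0$. So $\gamma_i=u_i^*-u_i$, $i=0,1$, are superharmonic in $U$.
By \eqref{pair}, the identity $T=W^*$ says that $\min(\gamma_0,\gamma_1)=0$.

If $\gamma_0$ and $\gamma_1$ both vanish identically, then $v=v^*$, $g_0=g_0^*$ and
$g_1=g_1^*$ in $U$. By (S1) the other $g_j$ vanish, and so $d=0$ in $U$. Otherwise
$\gamma_0+\gamma_1$ is bounded below by a positive constant in a smaller disk. So is
$d$, because $W\le u_0+u_1$. As $\supp\sg$ is compact, there is $\epsilon>0$ such that
$\min(d,\epsilon)$ is locally constant near $\supp\sg$. Elsewhere it is superharmonic.
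Hence it is constant on the sphere.

Now consider $\tilde u=\max(u,u^*-\epsilon)$. By (A1) it is a configuration, with
$\tilde v=\max(v,v^*-\epsilon)$. For $i\ne j$,
\[
\tilde u_i+\tilde u_j=\max\bigl(u_i+u_j,\;\;v+v^*-k_i-k_j-\epsilon,\;\;
u_i^*+u_j^*-2\epsilon\bigr).
\]
At a given point, all three entries are smallest for a pair that contains the sheets
on which $g$ and $g^*$ are positive. Therefore
\[
\widetilde W=\max(W,\,T-\epsilon,\,W^*-2\epsilon)=W^*-\min(d,\epsilon).
\]
Thus $\tilde u$ is balanced. By uniqueness $\tilde u=u^*-c$, where
$2c=\min(d,\epsilon)\le\epsilon$. Since $c<\epsilon$, this forces $u=u^*-c$, and the
claim is proved.

By the claim and Lemma~\ref{comp}, the whole sequence $(u_n,v_n)$ converges in
$L^1_{\rm loc}$ to the normalized balanced configuration $(u,v)$. As
$\chi(f,\Pi_n)^{1/2n}=e^{u_n-v_n}$, this gives \eqref{rate} in measure. Off
$\supp\nu$ we have $\Delta v+\omega=0$, so $v_n\to v$ in capacity there by (A6). Off
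$K\cup\supp\nu$ we also have $\Delta u_j+\omega=\nu/2-\Delta g_j=0$, by (S3) and
Lemma~\ref{bal}(a). So $u_n\to u$ in capacity there, which gives \eqref{rate} in
capacity.

Over the complement of $\supp\nu$, the function $v$ is smooth and $g=v-u$ is lower
semicontinuous. On a compact subset of the open set $\{g>0\}\setminus\pi^{-1}(\supp\nu)$
we have $u\le v-3\delta$ for some $\delta>0$. By (A5), $u_n\le v-2\delta$ there for
large $n$. Hence $\chi(f,\Pi_n)\le e^{-2n\delta}$ outside a set whose capacity tends
to zero.

It remains to find the zeros of $q_n$. Adjoin to $\RS$ one more sheet, carrying the
constant $\infty$ and no nodes. Lemmas~\ref{comp}--\ref{compar} apply to the enlarged
covering, and
\[
u_{n,\infty}=\frac1{2n}\log|q_n|-\frac14\log(1+|z|^2).
\]
Take a limit configuration. It restricts to $u$ on $\RS$, and we must show that
$g_\infty=0$. This follows from (S1) if $G>0$ almost everywhere. Under (O), it follows
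from (S1) near $\supp\sg$. Then Lemma~\ref{compar} shows that the enlarged
configuration is balanced, so $W-g_\infty$ and $W$ have the same charge. Thus
$g_\infty$ is constant. It is zero by (S1), because $G\not\equiv0$. Hence
$2(\Delta u_{n,\infty}+\omega)\to\nu$, as required.
\qed

\medskip\noindent{\it Proof of Theorem~\ref{crit}:}
Clearly (iii) implies (i). Assume (i), and take a limit configuration along the
subsequence. In a neighborhood of $K$, the distance $\chi(f_j,\Pi_n)$ converges in
measure to $\chi(f_j,F)$. So all foreign $g_j$ vanish there. By Lemma~\ref{compar} the
configuration is balanced. By Lemma~\ref{bal}(b), $g_0$ is non-negative and
superharmonic near $K$, with charge $-\sigma$. It is therefore positive on each
component of the neighborhood that meets $K$. This proves (ii).

Assume (ii). The S-potential is unique, by hypothesis or by Theorem~\ref{exist}(iii).
Every point of $K$ is ordinary, and $\nu=0$ near $K$. So Theorem~\ref{main} gives
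(iii).

By Lemma~\ref{bal}, the function $G$ is continuous on $X\setminus K$, bounded outside
any neighborhood of $K$, and positive near $K$. Thus $D$ is open, and the branch on
which $g$ is positive defines the extension of $F$. In $D$ we have $\Delta G=-\sigma$,
and $G$ tends to zero at each point of $\partial D\setminus A$. Hence $G=U_D^\sigma$
and $\nu=\widehat\sigma$. The remaining assertions are those of Theorem~\ref{main}.
\qed

\medskip\noindent{\it Proof of Theorem~\ref{disk}:}
The setting is invariant under M\"obius maps of the variable. We first show that if
$B'$ is a disk with $K\subset B'$ and $\overline{B'}\subset B$, then for any
S-potential
\begin{equation}\label{refl}
\nu(B')=0\quad\Longrightarrow\quad b<0\ \text{ on }\overline{B'} .
\end{equation}
In $B'$, condition (S3) shows that $g_0$ is superharmonic and not harmonic. So it is
positive, and $b=-G<0$ there. To treat a boundary point, map $B'$ onto the upper
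half-plane so that this point is finite. For $z$ in the upper half-plane,
\[
G(z)-G(\bar z)=\int\log\Bigl|\frac{z-t}{\bar z-t}\Bigr|\,d(\nu-\sigma)(t)>0,
\]
since $\nu$ is carried by the closed lower half-plane and $\sigma$ by the open upper
one. Now $b=-G$ above the real axis and $b\le G$ below it. So $b$ has negative mean
over a small circle about the boundary point. As $b$ is subharmonic, \eqref{refl}
follows.

Next let $B$ be the unit disk, and fix $r<1$ with $K\subset\{|z|<r\}$. Let $\sigma_t$
be the image of $\sigma$ under $z\mapsto tz$. Call $(t,\varrho)$ \emph{good} if
$\sigma_t$ has an S-potential with $b<0$ on $\{|z|\le\varrho\}$. We move along the
path formed by $\{0\}\times(0,r]$ and $[0,1]\times\{r\}$. At a good point of the path
the S-potential is unique, by Theorem~\ref{exist}(iii). The point $(0,\varrho)$ is good
for small $\varrho$, because $b(0)=-\infty$ by Lemma~\ref{bal}(c). The good points form
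a closed set, by Lemma~\ref{bal} and \eqref{refl}.

They also form an open set. In the variable $\varrho$ this follows from upper
semicontinuity. Let $t_m\to t$ with $(t,r)$ good, and let $u^m$ be normalized balanced
configurations for $\sigma_{t_m}$. By Lemmas~\ref{comp} and~\ref{bal} and uniqueness,
they converge to the one for $\sigma_t$. The charges of $W^m$ converge to that of $W$,
so there are constants $c_m$ with $b^m+c_m\to b$ in $L^1_{\rm loc}$. Since
$\max(-b^m,0)=g^m_0\to\max(-b,0)\not\equiv0$, necessarily $c_m\to0$. By (A5), $b^m<0$
on $\{|z|\le r\}$ for large $m$.

Thus $(1,r)$ is good. Letting $r\to1$, we see that $\nu(B)=0$ and that $g_0$ is a
positive superharmonic function in $B$ with charge $-\sigma$. So $g_0\ge U_B^\sigma$.
Convergence in capacity follows from Theorem~\ref{main}. For a scheme without an
asymptotic distribution, apply this to subsequences that have one.
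\qed

\medskip\noindent{\it Proof of Theorem~\ref{sharp}, first part:}
Choose finitely supported measures $\sigma^m\to\sigma$ on $K$, and a scheme in $K$ for
each of them. Fix metrics for $L^1_{\rm loc}$ convergence and for weak$^*$
convergence. By Lemma~\ref{comp} and \eqref{auto}, there are increasing integers $n_m$
such that for $n\ge n_m$ the $m$-th scheme has two properties. Its counting measure is
within $1/m$ of $\sigma^m$, and $(u_n,v_n)$ is within $1/m$ of a normalized balanced
configuration for $\sigma^m$. Use the $m$-th scheme for $n_m\le n<n_{m+1}$. By
Lemma~\ref{bal}, every limit of $(u_n,v_n)$ is then balanced for $\sigma$, and
uniqueness gives \eqref{rate} in measure. The second part is proved in
Section~\ref{cube}.
\qed

\section{Examples}

\subsection{Cauchy transforms with non-symmetric nodes}

In \eqref{cauchy} take $d\lambda=h(t)(1-t^2)^{-1/2}dt$ with $h\not\equiv0$ a
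polynomial. Then $\RS$ has two sheets. It is uniformized by $z=(w+1/w)/2$, with
$|w|<1$ on the sheet of $F$. For any $\sigma$ supported off $[-1,1]$ and off the poles
of $R$, put
\[
\psi(w)=\int\log\Bigl|\frac{1-w\,w(t)}{w-w(t)}\Bigr|\,d\sigma(t).
\]
Since $\psi(1/w)=-\psi(w)$, one checks directly that $g=\max(\psi,0)$ is the
S-potential. So \eqref{rate} holds for every scheme with distribution $\sigma$. If
$\sigma$ is conjugate-symmetric, then $G$ is its Green potential in the complement of
$[-1,1]$, in agreement with \cite{BY1}.

Let $R=0$ and $\sigma=\delta_i$. Then $\{\psi=0\}$ projects onto the lower unit
semicircle, and in the lower half-disk the approximants converge to the second branch.
Now spread a small fraction of the nodes uniformly over a closed disk inside this
half-disk. On the sheet of $F$, the function $\psi$ remains negative over that disk. By
Theorem~\ref{crit}, no subsequence for any scheme with this distribution converges to
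$F$ near all the nodes, and no S-contour avoids them. The disk carries zeros of $q_n$
with density $\nu=2\sigma$.

\subsection{Non-uniqueness}

Let $\sigma=(\delta_0+\delta_\infty)/2$. Suppose that the germs of $F$ at $0$ and
$\infty$ continue to $\{|z|<2\}$ and $\{|z|>1/2\}$ respectively, that these
continuations are distinct on the annulus, and that both germs are multivalued. For
$1/2<r<2$, put $g=\frac12\bigl|\log|z/r|\bigr|$ on the first branch over $|z|<r$ and
on the second over $|z|>r$, and $g=0$ elsewhere. Each of these functions is an
S-potential. Hence the condition on $K$ in Theorem~\ref{exist}(ii) is needed.

\subsection{Failure without condition (O)}\label{cube}

Consider
\[
F(z)=\Bigl(\frac{z-1}{z+1}\Bigr)^{1/3}
=1-\frac{\sqrt3}{2\pi}\int_{-1}^1\Bigl(\frac{1-t}{1+t}\Bigr)^{1/3}\frac{dt}{z-t}.
\]
Let $\Pi_n$ be its classical Pad\'e approximants at infinity. Their denominators are
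Jacobi polynomials. The poles are simple, have residues of one sign, and follow the
arcsine distribution $\mu$. Moreover,
\begin{equation}\label{markov}
|F-\Pi_n|^{1/2n}\to\bigl|z+\sqrt{z^2-1}\bigr|^{-1}
\end{equation}
locally uniformly in $\C\setminus[-1,1]$; see \cite[Ch.~6]{ST}.

Between two consecutive poles, $\Pi_n$ takes every real value. So at some point
between them it equals the real branch $-((1-x)/(1+x))^{1/3}$. Let $I=[-1/2,1/2]$, and
choose one such point in each gap between poles that lies in $I$. There are $n/3+o(n)$
of these points. Complete them to $2n+1$ nodes by placing the remaining ones at
infinity.

Let $\Omega$ consist of a neighborhood of infinity, carrying $F$, and a neighborhood
of $I$, carrying the real branch. If desired, the two can be joined by a narrow channel
that crosses $[-1,1]$ to the left of $I$ and returns to $I$ around the point $1$. The
data then form a single holomorphic function in a domain.

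This scheme has asymptotic distribution
$\sigma=\frac56\delta_\infty+\frac12\mu|_I$. The S-potential is unique by
Theorem~\ref{exist}(ii), and near infinity it satisfies
$g_0\le G\le\frac56\log|z|+O(1)$. By construction, however, the multipoint
approximants for this scheme are the classical ones. By \eqref{markov}, they violate
\eqref{rate} for large $|z|$. This completes the proof of Theorem~\ref{sharp}.
\qed

\section{Appendix}

A function is $\delta$-subharmonic if locally it is a difference of two subharmonic
functions. It is defined and finely continuous outside a polar set. Relations between
such functions are understood almost everywhere, or equivalently outside a polar set.
The Green potential of $\sigma$ in an open set $D$ is denoted by $U_D^\sigma$. If it is
extended by zero, its charge is $\widehat\sigma-\sigma$, where $\widehat\sigma$ is the
balayage of $\sigma$ onto $\partial D$. A sequence converges in capacity on a compact
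set if, for each $\epsilon>0$, the capacity of the subset where it differs from its
limit by more than $\epsilon$ tends to zero. On the sphere and on $\RS$ this is
understood in local coordinates. For these notions see \cite{Ran,SaT}. We have used
the following facts, in which $k,k'$ are $\delta$-subharmonic.

\begin{itemize}
\item[(A1)] If $\Delta k\ge\mu$ and $\Delta k'\ge\mu$ for a signed measure $\mu$, then
$\Delta\max(k,k')\ge\mu$. Indeed, subtract a function with charge $\mu$ and take the
maximum of two subharmonic functions.

\item[(A2)] Let $k\ge0$. Then $\Delta k\le0$ on polar sets. The part of $\Delta k$ that
vanishes on polar sets is non-negative on $\{k=0\}$, and it is zero on every finely
open set on which $k=0$. See \cite{Fu}, and also \cite{BP}.

\item[(A3)] The part of $\Delta k$ that is absolutely continuous with respect to area
vanishes on $\{k=0\}$ \cite{APR}.

\item[(A4)] If $w,w_1,w_2,w_3$ are subharmonic in a plane domain and
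$\max(w_i,w_j)=w$ for all $i\neq j$, then $w_1+w_2+w_3-w$ is subharmonic. This is the
theorem of Eremenko and Sodin \cite{ES}; see also \cite{EFS}.

\item[(A5)] A sequence of subharmonic functions in a domain that is locally bounded
above either tends to $-\infty$ locally uniformly, or has a subsequence converging in
$L^1_{\rm loc}$ to a subharmonic function $w$. In the second case the charges converge
weak$^*$. If moreover $w\le\varphi$ on a compact set, with $\varphi$ continuous, then
for each $\epsilon>0$ the members of the subsequence are eventually at most
$\varphi+\epsilon$ there \cite[Sec.~3.2]{Ho}. A subharmonic function that is bounded
above near a closed polar set extends subharmonically across it \cite{Ran}. The same
statements hold for $\omega$-subharmonic functions.

\item[(A6)] If subharmonic functions converge in $L^1_{\rm loc}$ to a harmonic
function, then they converge in capacity on compact subsets. Indeed, locally each of
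them is the sum of a harmonic function, and these converge uniformly, and the potential
of a measure whose mass tends to zero.
\end{itemize}

\end{document}
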